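\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[thm]

\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\free}{($P_2+P_3$, $\overline{P_2+P_3}$)-free}
\newcommand{\pp}[2]{(#1\,|\,#2)}
\newenvironment{subproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}
\title{A short proof and a correction of the optimal chromatic bound for
\free\ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(G)$ and $\omega(G)$ be the chromatic number and the clique number
of a graph $G$. Char and Karthick stated that
$\chi(G)\le\max\{\omega(G)+3,\lfloor\frac32\omega(G)\rfloor-1\}$ whenever
$G$ is \free\ and $\omega(G)\ge3$. We show that this statement is false for
every clique number from $8$ onwards, and we give a short proof that every
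such graph satisfies
$\chi(G)\le\max\{\omega(G)+3,\lfloor\frac32\omega(G)\rfloor\}$. This bound
coincides with theirs when $3\le\omega(G)\le7$, and it is attained for every
clique number at least $3$. The only outside results used in its proof are
K\H{o}nig's edge-coloring theorem and Gallai's lemma on matchings.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. The path, cycle and complete graph on
$\ell$ vertices are $P_\ell$, $C_\ell$ and $K_\ell$; the complement of $G$
is $\overline G$; and $G+H$ is a disjoint union. A graph \emph{contains} $H$
if it has an induced copy of $H$, and is \emph{$H$-free} otherwise. A
\emph{claw} is a $K_{1,3}$, and a \emph{banner} is a $C_4$ with one pendant
vertex. We use $\chi$, $\omega$ and $\alpha$ for the chromatic, clique and
stability numbers, and $N(v)$ for the set of neighbors of $v$. Two disjoint
vertex sets are \emph{complete} (\emph{anticomplete}) to each other if all
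(none) of the possible edges between them are present. They are
\emph{matched} (\emph{co-matched}) if each vertex of either set has at most
one neighbor (nonneighbor) in the other.

For nonadjacent vertices $u,v$, put $W(u,v):=N(u)\cap N(v)$. A graph is
$\overline{P_2+P_3}$-free exactly when every $W(u,v)$ induces a complete
multipartite graph, or equivalently, when no vertex has exactly three
neighbors on an induced $C_4$.

A function $f$ is \emph{$\chi$-binding} for a class of graphs if
$\chi(G)\le f(\omega(G))$ throughout the class. Gy\'arf\'as~\cite{Gy} asked
for the smallest such function for the ($F,\overline F$)-free graphs, where
$F$ is a forest. Among forests on five vertices, the question has been
studied for $P_5$ by Fouquet et al.~\cite{FGMT}, for $P_4+P_1$ by Karthick
and Maffray~\cite{KM1}, and for the fork by Chudnovsky, Cook and
Seymour~\cite{CCS}. For $F=P_2+P_3$ and $\omega(G)\ge3$, the main theorem of
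Char and Karthick~\cite{CK} asserts that
\begin{equation}\label{eq:CK}
\chi(G)\le\max\{\omega(G)+3,\ \lfloor\tfrac32\omega(G)\rfloor-1\}.
\end{equation}
Their argument is a long case analysis of the graphs that contain a $C_4$,
together with a theorem of Karthick and Maffray~\cite{KM2} on
($P_6,C_4$)-free graphs. We know of no other treatment of the whole class.

Inequality \eqref{eq:CK} cannot be proved as stated, because it has
counterexamples. We prove the following instead.

\begin{thm}\label{thm:main}
If $G$ is \free, then
$\chi(G)\le\max\{\omega(G)+3,\lfloor\frac32\omega(G)\rfloor\}$.
\end{thm}

\begin{thm}\label{thm:opt}
For each integer $k\ge3$, some \free\ graph has clique number $k$ and
chromatic number $\max\{k+3,\lfloor\frac32k\rfloor\}$.
\end{thm}

For clique numbers $3,\dots,7$, Theorem~\ref{thm:main} is exactly
\eqref{eq:CK}. For every larger clique number, Theorem~\ref{thm:opt} shows
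that the right side of \eqref{eq:CK} is too small by one. The extremal graphs
are as follows.

\begin{enumerate}[label=(\Roman*)]
\item The complement of the Schl\"afli graph is \free, with $\omega=3$ and
$\chi=6$; we take this example from \cite{CK}. Neither forbidden graph has a
universal vertex, so adding $k-3$ universal vertices gives a graph in the
class with $\omega=k$ and $\chi=k+3$.

\item For $k\ge2$, let $J_k$ consist of three disjoint cliques
$\{a_0,\dots,a_{k-1}\}$, $\{b_0,\dots,b_{k-1}\}$ and
$S:=\{s_1,\dots,s_{k-1}\}$, and the following further edges. For each
$i\ge1$, join $a_i$ to $b_i$, and join $s_i$ to $a_j$ and $b_j$ for all
$j\in\{0,\dots,k-1\}\sm\{i\}$. Note that $a_0$ and $b_0$ are nonadjacent.
\end{enumerate}
The graph $J_k$ is the graph $G_{k-1}$ of \cite{CK} with two extra vertices
$a_0,b_0$. It belongs to the family $\mathcal H$ of Huang and
Karthick~\cite{HK}.

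\begin{proof}[\bf Proof of Theorem~\ref{thm:opt}]
A stable set of size three in $J_k$ would contain some $s_i$, but the only
nonneighbors of $s_i$ are the adjacent vertices $a_i,b_i$. So
$\alpha(J_k)=2$, and hence $J_k$ is $(P_2+P_3)$-free. Up to symmetry, a
nonadjacent pair has the form $a_i,s_i$ or $a_i,b_j$, and
\[
W(a_i,s_i)\subseteq\{a_h,s_h: h\ne i\},\qquad
W(a_i,b_j)\subseteq\{a_j,b_i\}\cup\{s_h:h\ne i,j\}.
\]
In each of these sets the nonadjacent pairs are disjoint, so $J_k$ is
$\overline{P_2+P_3}$-free.

A clique that contains some $a_i$ and some $b_j$ has $i=j\ge1$, and lies in
the $k$-vertex clique $\{a_i,b_i\}\cup(S\sm\{s_i\})$. Any other clique has at
most one vertex with each index. Thus $\omega(J_k)=k$, while
\[
\chi(J_k)\ge\lceil|V(J_k)|/2\rceil=\lceil(3k-1)/2\rceil=\lfloor3k/2\rfloor .
\]
Together with (I) and Theorem~\ref{thm:main}, this gives the result.
\end{proof}

For instance, $J_8$ has $23$ vertices and needs at least $12$ colors, whereas
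\eqref{eq:CK} allows $11$. One step of \cite{CK} that fails is the first
lemma of its Section~4. It claims that
$\chi\le\lfloor\frac32\omega\rfloor-1$ if deleting three stable sets lowers
$\omega$ by two, but its induction passes to a subgraph that need not have
this property. Already $C_5$ contradicts that lemma.

We derive Theorem~\ref{thm:main} from a structural statement. Call a graph
$G$ \emph{critical} if it is \free, $\chi(G)-\omega(G)\ge4$, and every proper
induced subgraph has a smaller value of $\chi-\omega$. (Minimality of this
kind was studied, in complementary form, by Gy\'arf\'as, Seb\H{o} and
Trotignon~\cite{GST}.)

\begin{thm}\label{thm:structure}
Every critical graph $G$ has $\alpha(G)=2$ and $|V(G)|\le3\omega(G)-1$.
\end{thm}

The main saving over \cite{CK} comes from showing early that a critical graph
has no claw. A claw-free critical graph with $\alpha\ge3$ then splits into
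three line graphs of bipartite graphs, which K\H{o}nig's theorem colors. We
need neither the theorem of \cite{KM2} nor any result on perfect graphs.

Several ideas are borrowed, although we prove all that we use of them. The
partition around a $C_4$, properties \ref{R:stable}, \ref{R:co} and
\ref{R:match}, and the outline of Lemma~\ref{lem:K23} are adapted from
\cite{CK}. The splitting into three parts is related to the clique covers in
\cite[Section~3.4]{CK}, and to the description of the Schl\"afli graph by
three $3\times3$ grids used by Chudnovsky and Seymour~\cite{CS}. For graphs
with $\alpha\le2$, Theorem~\ref{thm:main} also follows from \cite{HK}, and Ji
et al.~\cite{JWYZ} showed that such graphs have at most $3\omega+1$ vertices.

Section~\ref{sec:prop} collects basic properties of critical graphs,
Section~\ref{sec:struc} proves Theorem~\ref{thm:structure}, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

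\section{Properties of critical graphs}\label{sec:prop}

In this section and the next, $G$ is a critical graph and
$\omega:=\omega(G)$. We write $\pp{uv}{xyz}$ for the subgraph formed by an
edge $uv$ and a path $xyz$; it is never induced.

\begin{enumerate}[leftmargin=1.1cm,label=(R\arabic*),series=R]
\item\label{R:deg} {\it Every vertex has degree at least $\omega+3$. If $u,v$
are nonadjacent, then $N(u)\not\subseteq N(v)$.}

\begin{subproof}
By criticality, $G-u$ has a coloring with $\chi(G)-1\ge\omega+3$ colors. If
either assertion failed at $u$, this coloring would extend to $u$.
\end{subproof}

\item\label{R:clique} {\it Every stable set is disjoint from some maximum
clique. In particular, no vertex is universal.}

\begin{subproof}
Deleting a stable set that meets all maximum cliques does not decrease
$\chi-\omega$.
\end{subproof}
\end{enumerate}

Suppose that $C=v_1v_2v_3v_4$ is an induced $C_4$, with indices modulo $4$.
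Following \cite{CK}, we place a vertex outside $C$ in $T$, $A_i$, $B_i$,
$X_j$ or $D$ according as its set of neighbors on $C$ is
\[
\es,\qquad \{v_i\},\qquad \{v_i,v_{i+1}\},\qquad
\{v_j,v_{j+2}\}\ \ (j=1,2),\qquad\text{or}\qquad V(C).
\]
These sets partition $V(G)\sm V(C)$, and the symmetries of $C$ permute them.
Let $A:=\bigcup A_i$ and $B:=\bigcup B_i$. The following hold for every $i$.

\begin{enumerate}[leftmargin=1.1cm,label=(R\arabic*),resume=R]
\item\label{R:stable} {\it $A_i\cup T$ is stable, and $A_i\cup A_{i+1}\cup
B_i$ induces a disjoint union of cliques.}

\begin{subproof}
The first set is anticomplete to the path $v_{i+1}v_{i+2}v_{i+3}$, and the
second to the edge $v_{i+2}v_{i+3}$.
\end{subproof}

\item\label{R:co} {\it $A_i\cup B_i$ and $A_{i+2}\cup B_{i+1}$ are
co-matched.}

\begin{subproof}
Up to symmetry, let $p\in A_1\cup B_1$ have two nonneighbors $q,r\in A_3\cup
B_2$. Then $\pp{qr}{pv_1v_4}$ or $\pp{pv_1}{qv_3r}$ is induced, according as
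$qr$ is an edge or not.
\end{subproof}

\item\label{R:opp} {\it If $b\in B_i$ and $c\in B_{i+2}$ are nonadjacent,
then $A$ is complete to $\{b,c\}$.}

\begin{subproof}
Up to symmetry, let $i=1$ and $a\in A_1$. By $\pp{cv_3}{av_1b}$, the vertex
$a$ is adjacent to $b$ or $c$. By $\pp{cv_4}{abv_2}$ and $\pp{bv_2}{acv_4}$,
it is adjacent to both.
\end{subproof}

\item\label{R:five} {\it Let $S\subseteq V(G)\sm D$ be stable. Suppose that
each vertex of $S$ lies in a triangle whose other two vertices are complete
to $D$, as every vertex of $B$ does. Then $G-(D\cup S)$ is not
$5$-colorable.}

\begin{subproof}
The set $D\subseteq W(v_1,v_3)$ induces a complete multipartite graph and is
complete to $\{v_1,v_2\}$. Allowing empty parts, we may take it to have
$\omega-2$ parts. Each $s\in S$ is anticomplete to some part, since otherwise
its triangle extends to a clique of size $\omega+1$. So $D\cup S$ can be
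colored with $\omega-2$ colors, while $\chi(G)>(\omega-2)+5$.
\end{subproof}
\end{enumerate}

\section{The structure of critical graphs}\label{sec:struc}

To prove Theorem~\ref{thm:structure}, we show in turn that $G$ contains no
$K_{2,3}$ (Lemma~\ref{lem:K23}), no banner (Lemma~\ref{lem:banner}), no claw
(Lemma~\ref{lem:claw}), and no stable triple (Theorem~\ref{thm:triple}). We
then count its vertices.

\subsection{Graphs that contain a $K_{2,3}$}

\begin{lemma}\label{lem:K23}
$G$ is $K_{2,3}$-free.
\end{lemma}

\begin{proof}
Otherwise we can choose $C$ so that there is a vertex $x\in X_1$. Any vertex
of $X_j$ can replace either $v_{j+1}$ or $v_{j-1}$ in $C$, and no vertex has
exactly three neighbors on the resulting $C_4$. Hence $X_j$ is stable,
anticomplete to $B$, and complete to $D$.

The set $A_2\cup B_1$ is stable. Indeed, let $pq$ be an edge in it, with
$q\in B_1$ by \ref{R:stable}. By $\pp{pq}{xv_3v_4}$, the vertex $x$ is
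adjacent to $p$, so $p\in A_2$. Then $q$ has exactly three neighbors on the
cycle $xpv_2v_1$, a contradiction. By symmetry, $A_2\cup B_2$ and $A_4\cup
B_4$ are stable too.

Let $A_2'$ be the set of vertices of $A_2$ with a neighbor in $X_2$. Such a
vertex forms a triangle with that neighbor and $v_2$, so \ref{R:five} applies
to $S:=A_2'\cup B_1$. But $G-(D\cup S)$ is covered by the five stable sets
\begin{gather*}
(A_2\sm A_2')\cup B_2\cup X_2,\qquad B_3\cup X_1,\qquad
A_4\cup B_4\cup\{v_3\},\\
A_1\cup T\cup\{v_2,v_4\},\qquad A_3\cup\{v_1\}.\qedhere
\end{gather*}
\end{proof}

Thus $X_1=X_2=\es$ for every $C$, and we gain two more properties.

\begin{enumerate}[leftmargin=1.1cm,label=(R\arabic*),resume=R]
\item\label{R:W} {\it For nonadjacent $u,v$, each vertex of $W(u,v)$ has at
most one nonneighbor in $W(u,v)$.}

\item\label{R:match} {\it For every edge $uv$, the other vertices adjacent to
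$u$ but not $v$ are matched to those adjacent to $v$ but not $u$. In
particular, $A_i\cup B_{i-1}$ and $A_{i+1}\cup B_{i+1}$ are matched.}
\end{enumerate}
A failure of \ref{R:W} gives a $K_{2,3}$ or a $\overline{P_2+P_3}$. If a
neighbor $x$ of $u$ violates \ref{R:match}, then $u$ has two nonneighbors in
$W(x,v)$.

\subsection{$K_{2,3}$-free graphs that contain a $C_4$}

\begin{lemma}\label{lem:triangle}
For every induced four-cycle $C$, some $B_i$ contains a triangle. In
particular, if $G$ contains a $C_4$, then $\omega\ge5$.
\end{lemma}

\begin{proof}
Suppose that no $B_i$ contains a triangle. By \ref{R:stable} and
\ref{R:match}, the edges inside $B_2\cup B_4$ form two matchings, so
$B_2\cup B_4$ is the union of two stable sets $S,S'$. If $A_4\cup B_3$ and
$A_1\cup B_1$ are triangle-free, then their union likewise splits into two
stable sets. These two sets, $S'$, $A_2\cup\{v_1,v_3\}$ and $A_3\cup
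T\cup\{v_2,v_4\}$ contradict \ref{R:five}. By symmetry, for every $i$,
\begin{equation}\label{eq:tri}
A_i\cup B_{i-1}\ \text{ or }\ A_{i+1}\cup B_{i+1}\ \text{ contains a
triangle.}
\end{equation}

We may assume that $A_1\cup B_1$ contains a triangle. It consists of some
$a\in A_1$ and $b,b'\in B_1$. By \ref{R:match}, a vertex $a'\in A_4$ would
have two nonneighbors $p,q$ in this triangle, and $\pp{pq}{a'v_4v_3}$ would
be induced. So $A_4=\es$. Each vertex of $B_3$ is nonadjacent to $b$ or $b'$,
and hence is adjacent to $a$ by \ref{R:opp}. Thus $|B_3|\le1$, and $A_3\cup
B_3$ is triangle-free. By \eqref{eq:tri}, $A_2\cup B_1$ contains a triangle,
which gives $A_3=\es$ in the same way. Now \eqref{eq:tri} fails for $i=3$.
\end{proof}

\begin{lemma}\label{lem:banner}
$G$ is banner-free.
\end{lemma}

\begin{proof}
Otherwise choose $C$ with a vertex $a\in A_1$. By \ref{R:co} and
\ref{R:match}, a vertex of $A_i$ has at most one neighbor and at most one
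nonneighbor in each of $B_{i+1}$ and $B_{i+2}$. So the triangle $\Delta$ given
by Lemma~\ref{lem:triangle} lies in $B_1$ or $B_4$, say in $B_1$, and then
$A_3=A_4=\es$.

We first show that $B_3=\es$. Let $c\in B_3$. It has a nonneighbor in
$\Delta$, so by \ref{R:opp} and \ref{R:stable}, $a$ is complete to
$\Delta\cup\{c\}$. By \ref{R:match}, $B_3=\{c\}$ and $c$ is anticomplete to
$\Delta$. No $d\in D$ has two nonneighbors $b,b'\in\Delta$. If $d$ is
adjacent to $a$, this is \ref{R:W} for $W(a,v_2)$. If not, the cycle
$av_1v_4c$ shows that $d$ is nonadjacent to $c$, and $\pp{bb'}{cv_3d}$ would
be induced. Hence any two vertices $d,d'\in D$ have a common neighbor
$b\in\Delta$. They are adjacent, as otherwise $b,v_3,v_4\in W(d,d')$
contradict \ref{R:W}. So $D$ is a clique, and $|D|\le\omega-2$.

Now $\omega+3\le\deg(v_3)=|D|+|B_2|+3$ gives $|B_2|\ge2$, so some $e\in B_2$
is nonadjacent to $a$. It is complete to $\Delta$ by \ref{R:co}, and adjacent
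to $c$ by $\pp{ev_2}{acv_4}$. Then $\Delta\cup\{c\}\subseteq W(a,e)$
contradicts \ref{R:W}. Thus $B_3=\es$.

Since $N(v_3)\not\subseteq N(v_1)$, we get $B_2\ne\es$. Therefore $B_4$ has
no triangle, for otherwise the argument above, with $v_2$ and $v_4$
exchanged, would give $B_2=\es$. Let $Y:=N(a)\cap B_4$, so that
$N(a)=W(a,v_2)\cup Y$. By \ref{R:deg} and \ref{R:stable}, $Y$ is a nonempty
clique, and so $1\le|Y|\le2$.

The vertices of $W(a,v_2)$ that are complete to $Y$ form a clique, because
for a nonadjacent pair $p,q$ of them, $v_2$ would have two nonneighbors in
$W(p,q)$. This clique extends by $Y\cup\{a\}$. As $\deg(a)\ge\omega+3$, at
least four vertices of $W(a,v_2)$ have a nonneighbor in $Y$. They lie in
$B_2\cup A_2\cup B_1\cup D$. At most one is in $B_2$, by \ref{R:match}; at
most $|Y|$ are in $A_2\cup B_1$, by \ref{R:co}; and at most $|Y|$ are in $D$,
by \ref{R:W} for $W(a,v_4)$. Hence $|Y|=2$, and there are nonadjacent
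vertices $d\in D\cap N(a)$ and $y\in Y$.

Take $e\in B_2$. It has a nonneighbor in $Y$ by \ref{R:match}, so it is
adjacent to $a$ by \ref{R:opp}. It also has a neighbor in $\Delta$ by
\ref{R:co}, and the cycle $av_1v_2e$ shows that this neighbor is adjacent to
$a$. So $a$ is complete to $\Delta$. Each of $d$ and $y$ has at most one
nonneighbor in $\Delta$, by \ref{R:W} for $W(a,v_2)$ and by \ref{R:co}. Thus
they have a common neighbor $b\in\Delta$, and $v_4,a,b\in W(d,y)$ contradict
\ref{R:W}.
\end{proof}

We now have $A=X_1=X_2=\es$ for every $C$. In other words:

\begin{enumerate}[leftmargin=1.1cm,label=(R\arabic*),resume=R]
\item\label{R:bal} {\it A vertex outside an induced cycle $v_1v_2v_3v_4$ has
as many neighbors in $\{v_1,v_3\}$ as in $\{v_2,v_4\}$.}
\end{enumerate}

\subsection{($K_{2,3}$, banner)-free graphs that contain a claw}

\begin{lemma}\label{lem:claw}
$G$ is claw-free.
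\end{lemma}

\begin{proof}
Suppose that the set $Z$ of common neighbors of a stable triple $\{x,y,z\}$
is nonempty. A vertex $w$ with at least two neighbors in the triple, say $x$
and $y$, is adjacent to every $c\in Z\sm\{w\}$; otherwise $z$ and the cycle
$cxwy$ violate \ref{R:bal}.

Fix $c\in Z$. By \ref{R:clique} and \ref{R:deg}, some edge $pq$ is
anticomplete to $c$. Each of $p,q$ has at most one neighbor in the triple,
and $pq$ is not anticomplete to any two vertices of the triple, since these
form a $P_3$ with $c$. So we may assume that $px$ and $qy$ are the only edges
between $\{p,q\}$ and $\{x,y,z\}$.

If $w$ is adjacent to $y$ and $z$ but not to $x$, then $\pp{xp}{ywz}$ shows
that $w\in W(c,p)$. Since $x\in W(c,p)$, there is at most one such $w$, by
\ref{R:W}. Likewise at most one vertex is adjacent to $x$ and $z$ but not to
$y$. The set $Z\cup\{z\}$ is a clique, and remains one when either of these
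two vertices is added. So at most $\omega$ neighbors of $z$ have a neighbor
in $\{x,y\}$, and the set $U$ of its other neighbors has size at least three.

By $\pp{zw}{xpq}$, each $w\in U$ is adjacent to $p$ or $q$, say $p$. It is
then nonadjacent to $c$, or else $y$ and the cycle $cxpw$ violate
\ref{R:bal}. Thus $U$ is anticomplete to the path $xcy$, and so is stable. By
symmetry, two vertices $w,w'\in U$ are adjacent to $p$. Now $c$ and the cycle
$zwpw'$ violate \ref{R:bal}.
\end{proof}

\subsection{Claw-free graphs that contain a stable triple}

The next lemma says that $G$ is \emph{antiprismatic} in the terminology of
Chudnovsky and Seymour.

\begin{lemma}\label{lem:anti}
Every vertex outside a stable triple has exactly two neighbors in it.
Consequently, two nonadjacent vertices have at most one common nonneighbor.
\end{lemma}

\begin{proof}
Three neighbors would give a claw, and exactly one would give a $K_2+2K_1$.
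No neighbors would give a stable set of size four. Any neighbor of one of its
vertices has two nonneighbors in that set, which again gives a $K_2+2K_1$. So
suppose that an edge $uv$ is anticomplete to nonadjacent vertices $y,z$.

A common neighbor $w$ of $y,z$ would be adjacent to $u$ or $v$, by
$\pp{uv}{ywz}$, and would be the center of a claw. So $W(y,z)=\es$. By
\ref{R:deg}, there are nonadjacent $p,p'\in N(y)$ and nonadjacent $q,q'\in
N(z)$. By $\pp{zq}{pyp'}$ and Lemma~\ref{lem:claw}, $q$ has exactly one
neighbor in $\{p,p'\}$. The analogous statements hold for $q'$, $p$ and $p'$,
so we may assume that $ypqzq'p'$ is an induced $C_6$.

Let $w\in\{u,v\}$ be adjacent to $p$. If it is nonadjacent to $p'$, then it
is adjacent to $q'$ by $\pp{wp}{p'q'z}$, and $\{q',w,p',z\}$ is a claw. By
symmetry, each of $u,v$ is complete or anticomplete to $\{p,p'\}$. If neither
is complete, then $\pp{uv}{pyp'}$ is induced. If exactly one is, then
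$\{u,v,p,p'\}$ is a claw. If both are, then $y,u,v\in W(p,p')$ contradict
\ref{R:W}.
\end{proof}

\begin{thm}\label{thm:triple}
$G$ has no stable set of size three.
\end{thm}

\begin{proof}
Suppose that $\{s_1,s_2,s_3\}$ is stable. By Lemma~\ref{lem:anti}, the other
vertices are partitioned into sets $U_1,U_2,U_3$, where $U_i$ consists of
those nonadjacent to $s_i$.

\begin{claim}\label{cl:path}
Some induced $P_3$ has one vertex in each $U_i$.
\end{claim}

\begin{subproof}
Suppose not. By \ref{R:clique}, some maximum clique $K$ avoids the triple. It
contains a vertex $k_i\in U_i$ for each $i$, since $s_i$ is not complete to
$K$. Choose the labels so that $|K\cap U_1|$ is largest.

By assumption, each $w\in U_1\sm K$ is complete or anticomplete to $K\sm
U_1$. In the first case $w$ has a nonneighbor $k\in K\cap U_1$, and
$\{k_2,w,k,s_1\}$ is a claw. The same applies to $U_2$ and $U_3$, so $U_i\sm
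K$ is anticomplete to $K\sm U_i$ for each $i$. By \ref{R:deg}, $k_i$
therefore has at least two neighbors in $U_i\sm K$.

Let $w$ be any neighbor of $k_1$ in $U_1\sm K$. As $w$ and $k_3$ have at most
one common nonneighbor, there is an induced cycle $wk_1k_2w'$ with $w'\in
U_2\sm K$. So $\omega\ge5$ by Lemma~\ref{lem:triangle}, and $K\cap U_1$
contains a vertex $k\ne k_1$. As $k$ and $s_1$ have at most one common
nonneighbor, we may choose $w$ adjacent to $k$. Then $k$ has exactly three
neighbors on the cycle, a contradiction.
\end{subproof}

A \emph{grid} is a set of vertices $g_{ij}$, indexed by some of the pairs in
$\{1,2,3\}^2$, in which two vertices are adjacent exactly when they share a
row or a column. Name the path of Claim~\ref{cl:path} $g_{12}g_{11}g_{21}$,
and name the nonneighbors of its vertices in the triple
$g_{31},g_{22},g_{13}$, in that order. These six vertices form a grid. Extend
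it to a maximal grid $\Gamma$. Thus $\Gamma$ contains all of row~1, all of
column~1, and $g_{22}$, a condition symmetric in rows and columns. Since
$\Gamma$ contains a $C_4$, we have $\omega\ge5$.

Let $R_i$ (respectively $L_j$) be the set of vertices outside $\Gamma$ whose
nonneighbors in $\Gamma$ are exactly the vertices in row $i$ (respectively
column $j$).

\begin{claim}\label{cl:part}
The six sets $R_i,L_j$ are cliques and partition $V(G)\sm\Gamma$. Each has
size at most $\omega-2$, and at most $\omega-3$ if its index is not $1$.
\end{claim}

\begin{subproof}
Let $v\notin\Gamma$. Put $e_{ij}=0$ if $v$ is adjacent to $g_{ij}$, and
$e_{ij}=1$ otherwise. By \ref{R:bal},
\begin{equation}\label{eq:grid}
e_{ij}=e_{i1}+e_{1j}-e_{11}\qquad\text{for all } g_{ij}\in\Gamma .
\end{equation}
Lemma~\ref{lem:anti} gives $e_{13}+e_{22}+e_{31}=1$, and so
$e_{12}+e_{13}+e_{21}+e_{31}=1+e_{11}$. If $e_{11}=0$, then \eqref{eq:grid}
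puts $v$ in $R_2$, $R_3$, $L_2$ or $L_3$. If $e_{11}=1$ and $e_{12}=e_{13}$,
it puts $v$ in $R_1$ or $L_1$. In the remaining case, $v$ has just two
neighbors $g_{k1},g_{1l}$ in row~1 and column~1, with $k,l\ge2$. Then
\eqref{eq:grid} shows that position $(k,l)$ is vacant and that $v$ can fill
it, contrary to the maximality of $\Gamma$.

Two nonadjacent vertices of $L_j$ would form a claw with $g_{1j}$ and another
vertex of row~1. Finally, $L_1$ is complete to the edge $g_{12}g_{13}$, and
$L_2,L_3$ are complete to the triangle in column~1. The sets $R_i$ are
symmetric.
\end{subproof}

We regard $R_1,R_2,R_3$ as one \emph{family} and $L_1,L_2,L_3$ as another.
Two vertices from different sets are \emph{linked} if they are adjacent and in
the same family, or nonadjacent and in different families.

\begin{claim}\label{cl:link}
If $y$ is linked to distinct vertices $y'$ and $y''$, then $y'$ and $y''$ lie
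in different sets and are linked.
\end{claim}

\begin{subproof}
Up to symmetry there are two cases. First let $y\in L_j$ and $y'\in L_k$.
Then $y''\notin L_j$ by definition, and $y''\notin L_k$ by \ref{R:match} for
the edge $g_{1j}g_{1k}$. So $y''$ is adjacent to both or neither of
$g_{1j},g_{1k}$. By \ref{R:bal} for the cycle $yy'g_{1j}g_{1k}$, it is
adjacent to both or neither of $y,y'$, as required.

Next let $y\in R_i$, $y'\in L_j$ and $y''\in L_k$. Suppose that $j=k$. If
$i=1$ or $j=1$, then $y$ and $g_{ij}$ have two common nonneighbors, contrary
to Lemma~\ref{lem:anti}. Otherwise $y,y',y''\in W(g_{5-i,1},g_{1,5-j})$,
contrary to \ref{R:W}. So $j\ne k$; let $l$ be the third index. The vertices
$g_{1j}$ and $g_{1l}$ have different numbers of neighbors in $\{y,y',y''\}$.
By Lemma~\ref{lem:anti} this triple is not stable, so $y'y''$ is an edge.
\end{subproof}

Thus $V(G)\sm\Gamma$ splits into \emph{classes}, two vertices being linked
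exactly when they are in the same class, and a class meets each of the six
sets at most once. In particular, two sets of the same family are matched,
and two sets of different families are co-matched.

\begin{claim}\label{cl:three}
Each of the six sets has at most three vertices.
\end{claim}

\begin{subproof}
Suppose that $|L_j|\ge4$, so that $\omega\ge6$, and let
$\{j,k,l\}=\{1,2,3\}$. We make three observations.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $L_k\cup L_l$ is a clique. A nonadjacent pair in it would have two
common nonneighbors in $L_j$.
\item If $g_{ij}\in\Gamma$, then $\bigcup_{h\ne i}R_h$ is a clique. The
common neighbors of a nonadjacent pair in it would include $g_{ij}$ and two
vertices of $L_j$, contrary to \ref{R:W}. In particular, $R_2\cup R_3$ is a
clique.
\item A clique that meets two sets of one family has just one vertex in each,
since the sets are matched.
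\end{enumerate}
Every vertex of $\Gamma$ has at most four neighbors in $\Gamma$, so
\begin{equation}\label{eq:deg}
\omega+3\le\deg(g_{1j})\le4+|L_k\cup L_l|+|R_2\cup R_3|.
\end{equation}

Suppose first that $|L_k|\ge2$. Then $L_l=\es$. If $y\in R_i$, then
$g_{il}\notin\Gamma$: otherwise $y$ has a neighbor $y'\in L_k$, and $y'$ has
two nonneighbors in $L_j\cap W(y,g_{il})$, contrary to \ref{R:W}. Hence
$R_1=\es$. As $|L_k|\le\omega-2$, \eqref{eq:deg} gives $R_i\ne\es$ for some
$i\ge2$, and so $l\ne1$. Now $g_{i1}$ has at most four neighbors in $\Gamma$,
at most $\omega-3$ in $L_2\cup L_3$, at most one in $R_{5-i}$, and no others.
This contradicts \ref{R:deg}.

So $|L_k|\le1$, and likewise $|L_l|\le1$. By (iii) and Claim~\ref{cl:part},
$|R_2\cup R_3|\le\omega-3$. Hence equality holds in \eqref{eq:deg}. This
means that column $j$ has three vertices, and that $|R_i|=\omega-3\ge3$ for
some $i\ge2$. By (ii) and (iii), the other two sets $R_h$ are empty. Then
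$\deg(g_{ij})\le6$, again contradicting \ref{R:deg}.
\end{subproof}

We can now color $G$. Let $\Phi$ be a graph whose vertices are $r_1,r_2,r_3$,
$c_1,c_2,c_3$ and the classes, and whose edges represent the vertices of $G$
as follows. The vertex $g_{ij}$ is the edge $r_ic_j$. A vertex of class
$\ell$ is the edge $r_i\ell$ if it lies in $R_i$, and the edge $c_j\ell$ if
it lies in $L_j$. These three kinds of edges form three bipartite graphs
$\Phi_0,\Phi_R,\Phi_L$, which we call \emph{pieces}. By
Claims~\ref{cl:part} and~\ref{cl:link}:
\begin{quote}
Two edges of the same piece are adjacent in $G$ exactly when they meet. Two
edges of different pieces are adjacent in $G$ exactly when they are disjoint.
\end{quote}
K\H{o}nig's theorem (see \cite{LP}) says that the edges of a bipartite graph
of maximum degree $t$ can be partitioned into $t$ matchings. So a piece of
maximum degree $t$ needs only $t$ colors in $G$. By Claim~\ref{cl:three},
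$\chi(G)\le9$, and therefore $\omega=5$. It remains to color $G$ with eight
colors.

A \emph{star} will mean three edges of one piece with a common end, its
\emph{center}. A piece with no star needs only two colors, so we may assume
that both $\Phi_R$ and $\Phi_L$ have stars. By Claim~\ref{cl:part}, the
center of any such star is $r_1$, $c_1$ or a class. Since $G$ has no $K_6$,
every star of $\Phi_R$ shares a class with every star of $\Phi_L$.

Suppose that at most one class is a center. Let $\ell$ be that class, or, if
there is none, a class shared by the stars at $r_1$ and $c_1$. Every star of
$\Phi_R$ or $\Phi_L$ then contains $r_1\ell$ or $c_1\ell$. Those of these two
edges that exist form a stable set of $G$. Giving it one color yields
$\chi(G)\le1+3+2+2=8$.

Suppose instead that two classes $\ell,\ell'$ are centers. Their stars lie in
the same piece, say $\Phi_L$. Every star of $\Phi_R$ contains both classes,
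so its center is $r_1$. No third class is a center, because $|L_2|\le2$. As
$|R_1|=3$ and $\omega=5$, rows 2 and 3 of $\Gamma$ have at most two vertices
each. In particular $g_{23}\notin\Gamma$, so the stars of $\Phi_0$ have their
centers in $\{r_1,c_1,c_2\}$. Thus every star of every piece meets one of
\[
\{r_1c_1,\ r_1\ell,\ c_1\ell\}\qquad\text{and}\qquad\{r_2c_2,\ c_2\ell'\}.
\]
Both are stable sets of $G$, so $\chi(G)\le2+2+2+2=8$. In either case we have
contradicted $\chi(G)\ge\omega+4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:structure}]
Since $G$ is not complete, Theorem~\ref{thm:triple} gives $\alpha(G)=2$. So
the nonneighbors of any vertex form a clique.

If $G$ is $C_4$-free, take nonadjacent vertices $u,v$. Then $W(u,v)$ is a
clique of size at most $\omega-1$, and every other vertex is a nonneighbor of
$u$ or of $v$. Hence $|V(G)|\le3\omega-1$.

Otherwise, by Lemma~\ref{lem:triangle}, some triangle $\Delta$ is
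anticomplete to an edge $uv$. Two neighbors of $v$ with at most one neighbor
each in $\Delta$ have a common nonneighbor, so they are adjacent. Suppose
that two neighbors $y,y'$ of $v$ with at least two neighbors each in $\Delta$
are nonadjacent. By \ref{R:W}, $W(y,y')$ contains only one vertex $q$ of
$\Delta$. So each of $y,y'$ has a nonneighbor in $\Delta$, and hence is
adjacent to $u$. Then $q,u,v\in W(y,y')$ contradict \ref{R:W}. Thus $N(v)$ is
the union of two cliques, and $|V(G)|\le1+2(\omega-1)+\omega=3\omega-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\nu(H)$ be the size of a maximum matching of a graph $H$. We need the
following classical fact.

\begin{lemma}[Gallai; see \cite{LP}]\label{lem:gallai}
If $H$ is connected and $\nu(H-v)=\nu(H)$ for every vertex $v$, then
$|V(H)|=2\nu(H)+1$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
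The theorem says that $\chi-\omega\le\max\{3,\lfloor\omega/2\rfloor\}$. The
right side is nondecreasing in $\omega$, so a counterexample $G$ with the
least number $n$ of vertices is critical.

The graph $\overline G$ is connected. Otherwise $V(G)$ splits into two
nonempty sets complete to each other, and each contains a nonadjacent pair by
\ref{R:clique}. Each set then lies in some $W(u,v)$, so $G$ is complete
multipartite and $\chi(G)=\omega(G)$.

By Theorem~\ref{thm:structure}, $\alpha(G)=2$. Hence
$\chi(G')=|V(G')|-\nu(\overline{G'})$ for every induced subgraph $G'$ of $G$.
Since $\chi(G-v)=\chi(G)-1$ for every vertex $v$, Lemma~\ref{lem:gallai}
applies to $\overline G$. Using Theorem~\ref{thm:structure} once more, we
obtain
\[
\chi(G)=\frac{n+1}{2}\le\frac{3\omega(G)}{2},
\]
a contradiction.
\end{proof}

\end{document}
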